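\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[The reverse isoperimetric inequality for $\lambda$-convex bodies]{A short proof of the reverse isoperimetric inequality for $\lambda$-convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drach and Tatarko recently proved Borisenko's conjecture: in every space form, the lens is the unique $\lambda$-convex body of least volume for a given surface area. We give a short proof by applying the divergence theorem to one explicit radial vector field. A single argument covers all dimensions, all curvatures, all $\lambda>0$ and the equality case. It needs no approximation by polytopes and does not assume the reverse inradius inequality.
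\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the complete simply connected space of dimension $n\ge2$ and constant curvature $c\in\R$, and let $\lambda>0$. A \emph{$\lambda$-ball} is the closed convex region bounded by a complete totally umbilical hypersurface of normal curvature $\lambda$, that is, by a sphere, a horosphere or an equidistant. A \emph{convex body} is a compact convex set with non-empty interior. A \emph{lens} is a convex body that is the intersection of two $\lambda$-balls, which may coincide.

A convex body $K$ is \emph{$\lambda$-convex} if each point of $\partial K$ lies on the boundary of a $\lambda$-ball containing $K$. We call such a ball \emph{supporting}. One often asks for the containment only near the given point. Blaschke's classical rolling theorem says that the two definitions agree; see \cite{Bl,Dr} and \cite[Section~2.2]{DT1}. We write $|K|$ for volume and $|\partial K|$ for surface area.

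\begin{theorem}[Drach--Tatarko \cite{DT2}]
Let $K\subset M$ be a $\lambda$-convex body and let $L\subset M$ be a lens with $|\partial K|=|\partial L|$. Then $|K|\ge|L|$, with equality if and only if $K$ is a lens.
\end{theorem}

\subsection*{Previous work}
The theorem was conjectured by Borisenko. It was proved in $\R^2$ by Borisenko and Drach \cite{BD2} (see also \cite{FKV}), in $\R^3$ by Drach and Tatarko \cite{DT1}, and in the other three-dimensional space forms by Drach, Solanes and Tatarko \cite{DST}. The last paper also gives references for the earlier results of Borisenko and Drach in curved planes. The only proof of the general case known to me is that of \cite{DT2}. Its acknowledgments mention a proposed Euclidean proof by Hamdy, which I have not seen.

\subsection*{The proof in outline}
Take $M=\R^n$ and $\lambda=1$. Let the inscribed ball of $K$ have centre $0$ and radius $r$, and let $L_r$ be a lens with the same inscribed ball. If $\nu$ is the outer normal at $x\in\partial K$, the unit ball centred at $x-\nu$ contains the inscribed ball, so $|x-\nu|\le1-r$. This says that
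\[
\ip Y\nu\ge1,\qquad\text{where}\quad Y(x)=\frac{2x}{|x|^2+2r-r^2}.
\]
Every sphere about $0$ meets $K$ in at most as much area as it meets $L_r$. Hence, for any constant~$\Lambda$,
\[
|\partial K|-\Lambda|K|\le\int_K(\Div Y-\Lambda)\le\int_{L_r}(\Div Y-\Lambda)_+ .
\]
For a suitable $\Lambda$, the right side equals $|\partial L|-\Lambda|L|$ when $r$ is the inradius of $L$, and it is smaller for larger $r$.

\subsection*{What is new}
The contribution is the proof. It keeps two ideas from \cite{DT2}: the comparison with $L_r$ through the spherical lemma used by Bezdek \cite{Be}, and the truncation of $L_r$ by a concentric ball while $r$ varies. Estimating $|\partial K|-\Lambda|K|$ by a volume integral simplifies the rest as follows.
\begin{itemize}
\item Taking a positive part replaces the area-matching cutoff, the monotone-ratio lemma and the Key Comparison \cite[Lemmas 3.1, 4.1 and Theorems 3.2, 4.2]{DT2}.
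\item One Jacobi field replaces the long computation in \cite[Lemmas 3.3, 4.3]{DT2}.
\item The reverse inradius inequality \cite[Theorem B]{DT1}, which \cite{DT2} imports, becomes the one-line estimate \eqref{eq:inradius}. The radial angle comparison of \cite{BD1}, also imported there, reduces to \eqref{eq:angle}.
\item Polytopes and limits are not used, and equidistants need no separate argument.
\end{itemize}
All five lemmas below are proved in full.

\section{Balls in polar coordinates}

Rescale the metric so that $\lambda=1$; the curvature $c$ remains arbitrary. Let $\sn$ solve $y''+cy=0$ with $y(0)=0$ and $y'(0)=1$, and put
\[
\cn=\sn',\qquad m(t)=\int_0^t\sn,\qquad a=\sn-m .
\]
Then $\cn=1-cm$ and $\sn^2=m(1+\cn)$. Let $R\in(0,\infty]$ be the first positive zero of $a'=\cn-\sn$, with $R=\infty$ if there is none. The function $a$ is positive and increasing on $(0,R)$. If $R<\infty$, the $1$-balls are the geodesic balls of radius $R$.

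Fix $o\in M$ and write $(t,u)$ for $\exp_o(tu)$, where $u$ lies in the unit sphere $S\subset T_oM$. If $c>0$ we take $t<\pi/\sqrt c$, which covers every $1$-ball containing $o$. Define
\[
h_s(t)=a(s)+m(t),\qquad k_s(t)=a(s)\cn t-m(t)=h_s(t)\cn t-\sn^2t .
\]

\begin{lemma}\label{lem:ball}
Let $B$ be a $1$-ball with outer unit normal $\nu$ and with $o$ in its interior. Let $(s,q)$ be a point of $\partial B$ nearest to $o$, so that $0<s\le R$. Then
\begin{gather}
B=B(s,q):=\{(t,u): a'(s)\sn t\,\ip uq\le k_s(t)\},\label{eq:ball}\\
\sn t\,\ip{\partial_t}{\nu}=h_s(t)\quad\text{on }\partial B.\label{eq:angle}
\end{gather}
If $s<R$, the nearest point is unique.
\end{lemma}

\begin{proof}
There is a smooth function $f$ on $M$ with $B=\{f\ge0\}$, $\nabla f=-\nu$ on $\partial B$, and $\Hess f=-(1+cf)g$, where $g$ is the metric. In $\R^n$ take $f=(1-|x-z|^2)/2$, with $z$ the centre of $B$. For $c\ne0$, the hypersurface $\partial B$ is a hyperplane section of the standard quadric model of $M$, and we take a suitably normalized affine function vanishing on it. Indeed, every affine function satisfies $\Hess f=-(\mathrm{const}+cf)g$, and the constant is then the normal curvature of $\partial B$.

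Along any unit-speed geodesic $\gamma$ we therefore have
\[
f(\gamma(t))=f(\gamma(0))\cn t+\ip{\nabla f}{\gamma'(0)}\sn t-m(t).
\]
Apply this three times. The normal geodesic from $(s,q)$ to $o$ gives $f(o)=a(s)$ and, by rotational symmetry, $\nabla f(o)=-a'(s)q$. This determines $q$ if $s<R$. The geodesics starting at $o$ then give \eqref{eq:ball}. The geodesic from a point $(t,u)\in\partial B$ back to $o$ gives $a(s)=\sn t\,\ip{\partial_t}{\nu}-m(t)$, which is \eqref{eq:angle}.
\end{proof}

Fix $e\in S$. For finite $s\in(0,R]$ put
\[
L_s=B(s,e)\cap B(s,-e)=\{(t,u):a'(s)\sn t\,|\ip ue|\le k_s(t)\}.
\]
This set may be unbounded. It consists of two copies of the cap of height $s$ of a fixed $1$-ball, and these caps grow with $s$. Thus
\begin{equation}\label{eq:caps}
\text{if $s<s'$ and $L_{s'}$ is compact, then $L_s$ is compact and $|\partial L_s|<|\partial L_{s'}|$.}
\end{equation}
On $L_s$ the coordinate $t$ ranges over $I_s=\{t:k_s(t)\ge0\}$. This is an interval containing $0$, because $k_s$ is an affine function of the increasing function $m$. Note that $\cn>0$ on $I_s$.

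\section{Two comparisons}

Consider the vector field $Y_s=\nabla\log h_s=(\sn t/h_s)\,\partial_t$, which is smooth also at $o$. Its divergence is the radial function
\begin{equation}\label{eq:w}
w_s=\frac{n\cn}{h_s}-\frac{\sn^2}{h_s^2}=\frac{(n-1)\cn}{h_s}+\frac{k_s}{h_s^2}.
\end{equation}
In particular,
\begin{equation}\label{eq:wlower}
w_s\ge\frac{(n-1)\cn}{h_s}>0\quad\text{on }I_s .
\end{equation}
In this section $K$ is a $1$-convex body of inradius $r<R$, and $o$ is the centre of a ball of radius $r$ contained in $K$.

\begin{lemma}\label{lem:div}
We have $|\partial K|\le\int_Kw_r$. If $L_r$ is compact, then $|\partial L_r|=\int_{L_r}w_r$.
\end{lemma}

\begin{proof}
At almost every point of $\partial K$ the outer normal $\nu$ is unique, so it is the normal of a supporting $1$-ball. The boundary of that ball is at some distance $s\ge r$ from $o$. By \eqref{eq:angle}, $\ip{Y_r}{\nu}=h_s/h_r\ge1$. On $\partial L_r$ we have $s=r$, so $\ip{Y_r}{\nu}=1$. Now apply the divergence theorem, which holds because convex bodies have Lipschitz boundary.
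\end{proof}

The next lemma is Bezdek's comparison \cite{Be}, written for a space form; compare \cite[Lemma~2.6]{DT2}.

\begin{lemma}\label{lem:sections}
If $F=F(t)$ is continuous and non-negative on $I_r$, then $\int_KF\le\int_{L_r}F$. Moreover, $K$ is congruent to $L_r$ if $K$ is a lens, or if $L_r$ is compact and $|K|=|L_r|$.
\end{lemma}

\begin{proof}
The convex hull of the contact directions $\{q\in S:(r,q)\in\partial K\}$ contains $0$. Otherwise some vector would have negative inner product with all of them, and moving $o$ slightly along it would increase the distance to $\partial K$. Choose a finite set $Q$ of contact directions whose convex hull contains $0$. Then $N(u):=\max_{q\in Q}\ip uq\ge0$ on $S$. A supporting $1$-ball at $(r,q)$ must be $B(r,q)$, so
\begin{equation}\label{eq:contain}
K\subset\{(t,u):a'(r)\sn t\,N(u)\le k_r(t)\}.
\end{equation}
In particular $t\in I_r$ on $K$. By integration in polar coordinates, it suffices to show that
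\begin{equation}\label{eq:sphere}
\sigma\{u:N(u)>\cos\varepsilon\}\ge\sigma\{u:|\ip ue|>\cos\varepsilon\}\qquad(0<\varepsilon\le\pi/2),
\end{equation}
where $\sigma$ is the uniform probability measure on $S$.

Put $J(x)=\int_0^x\sin^{n-2}\theta\,d\theta$. The right side of \eqref{eq:sphere} is $J(\varepsilon)/J(\pi/2)$. The cells $\{u:N(u)=\ip uq\}$, $q\in Q$, tile $S$. Each cell is a union of arcs issuing from its point $q$, and these have length at most $\pi/2$ because $N\ge0$. On an arc of length $x$, weighted by the polar density $\sin^{n-2}\theta$, the proportion lying within distance $\varepsilon$ of $q$ is
\[
\frac{J(\min(x,\varepsilon))}{J(x)}\ge\frac{J(\varepsilon)}{J(\pi/2)} .
\]
Integrating over the arcs and summing over the cells gives \eqref{eq:sphere}.

Suppose that $L_r$ is compact and $|K|=|L_r|$. Then equality holds in \eqref{eq:sphere} for some $\varepsilon<\pi/2$, so almost every arc has length $\pi/2$. Each cell then has measure $1/2$, and $Q$ is an antipodal pair. By \eqref{eq:contain}, $K$ lies in a copy of $L_r$. It equals that copy, since the volumes agree.

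Finally, if $K$ is a lens, each of its two balls contributes at most one contact direction, by Lemma~\ref{lem:ball}. So $Q=\{q,-q\}$ and the two balls are $B(r,\pm q)$.
\end{proof}

\section{An inequality between lenses}

Fix $T\in[0,\pi/2)$ and consider the double cone $C=\{(t,u):|\ip ue|\ge\cos T\}$. Suppose that $s<R$ and that the generators of $C$ leave $L_s$ at a finite distance $\ell=\ell(s)$. They do so transversally, by \eqref{eq:angle}. Hence the same holds for nearby $s$, and $\ell$ is smooth. Let $A(s)$ be the area of $C\cap\partial L_s$ and $V(s)$ the volume of $C\cap L_s$. The next lemma is a geometric form of two identities in the proof of \cite[Lemma~4.3]{DT2}.

\begin{lemma}\label{lem:cone}
We have $V'\ge0$ and $A'=\dfrac{(n-1)\cn\ell}{h_s(\ell)}\,V'$.
\end{lemma}

\begin{proof}
If $T=0$, then $A=V=0$. Otherwise consider one half of $C$. Instead of increasing $s$ by moving the ball $B(s,e)$, keep the ball fixed and slide the cone backwards along its axis at unit speed. Each generator moves through geodesics that make the constant angle $T$ with the axis. Its outward normal velocity is thus a Jacobi field with initial value $\sin T$ and initial derivative $0$, namely $\sin T\cn t$. By \eqref{eq:angle}, its endpoint moves along the boundary of the ball with speed
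\[
\frac{\sin T\cn\ell}{\ip{\partial_t}{\nu}}=\frac{\sin T\sn\ell\cn\ell}{h_s(\ell)} .
\]
The points at distance $t$ along the generators form an $(n-2)$-sphere of measure $\omega(\sin T\sn t)^{n-2}$, where $\omega=|\mathbb S^{n-2}|$ (so $\omega=2$ if $n=2$). Counting both halves of $C$, we get
\begin{align*}
V'&=2\omega\int_0^\ell(\sin T\sn t)^{n-2}\sin T\cn t\,dt=\frac{2\omega}{n-1}(\sin T\sn\ell)^{n-1},\\
A'&=2\omega(\sin T\sn\ell)^{n-1}\frac{\cn\ell}{h_s(\ell)}.\qedhere
\end{align*}
\end{proof}

Now fix $r_0<R$ such that $L_{r_0}$ is compact. Then $I_{r_0}=[0,\rho]$, where $\rho$ is the radius of the rim of the lens and $k_{r_0}(\rho)=0$. We choose $\Lambda$ to be the value of $w_{r_0}$ on the rim:
\[
\Lambda=w_{r_0}(\rho)=(n-1)\frac{\cn^2\rho}{\sn^2\rho}>0,\qquad\text{so that}\qquad\Lambda+(n-1)c=\frac{n-1}{\sn^2\rho}>0 .
\]
For $r_0<s<R$ we have $k_s>k_{r_0}\ge0$ on $[0,\rho]$. Differentiating \eqref{eq:w} in $s$ gives
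\begin{equation}\label{eq:ws}
\partial_sw_s=-a'(s)\,\frac{(n-2)h_s\cn+2k_s}{h_s^3}<0\quad\text{on }[0,\rho].
\end{equation}
For $r_0\le s<R$, differentiating in $t$ and using \eqref{eq:wlower} gives
\[
\partial_tw_s=\frac{\sn}{h_s}\Bigl(\frac{(n-2)\cn}{h_s}-2w_s-nc\Bigr)\le-\frac n{n-1}\,\frac{\sn}{h_s}\bigl(w_s+(n-1)c\bigr)\quad\text{on }I_s .
\]
So on $I_s$ the function $w_s$ is strictly decreasing wherever $w_s\ge\Lambda$. Also $w_s(\rho)\le\Lambda$ by \eqref{eq:ws}, with equality for $s=r_0$. Therefore
\begin{equation}\label{eq:tau}
\{t\in I_s:w_s(t)>\Lambda\}=[0,\tau_s),\qquad\text{where }0\le\tau_s\le\rho\text{ and }\tau_{r_0}=\rho .
\end{equation}
Define
\[
G(s)=\int_{L_s}(w_s-\Lambda)_+\qquad(r_0\le s<R).
\]
Only the ball $\{t\le\rho\}$ contributes to this integral. Hence $G$ is finite and continuous, whether or not $L_s$ is bounded. By \eqref{eq:tau} and Lemma~\ref{lem:div},
\begin{equation}\label{eq:G0}
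G(r_0)=|\partial L_{r_0}|-\Lambda|L_{r_0}|>0 .
\end{equation}

\begin{lemma}\label{lem:G}
If $r_0<r<R$, then $G(r)<G(r_0)$.
\end{lemma}

\begin{proof}
Otherwise $G$ attains its maximum over $[r_0,r]$ at some $s_1>r_0$. This maximum is positive, so $\tau:=\tau_{s_1}>0$ and $w_{s_1}(\tau)=\Lambda$. We obtain a contradiction by showing that $G(s)>G(s_1)$ for $s$ slightly less than $s_1$.

If $\tau<s_1$, then $L_s$ contains the ball $\{t\le\tau\}$ for all $s$ near $s_1$, and the claim follows from \eqref{eq:ws}.

Let $\tau\ge s_1$. The poles of the sphere $\{t=\tau\}$ are not interior to $L_{s_1}$. Its equator is interior, since $k_{s_1}(\tau)>0$. So this sphere meets $\partial L_{s_1}$ at some angle $T\in[0,\pi/2)$ from the axis. Keep $T$ fixed and let $C,\ell,A,V$ be as in Lemma~\ref{lem:cone}, so that $\ell(s_1)=\tau$. For $s$ near $s_1$ put
\[
\Phi(s)=\int_{L_s\cap\{t\le\ell(s)\}}(w_s-\Lambda).
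\]
Then $\Phi\le G$ and $\Phi(s_1)=G(s_1)$, so it suffices to show that $\Phi'(s_1)<0$.

The domain of integration is the disjoint union of $C\cap L_s$ and $\{t\le\ell(s)\}\setminus C$. The field $Y_s$ is tangent to $\partial C$ and has normal component $1$ on $\partial L_s$, so $\int_{C\cap L_s}w_s=A(s)$. Hence
\[
\Phi(s)=A(s)-\Lambda V(s)+\beta\int_0^{\ell(s)}(w_s-\Lambda)\sn^{n-1}t\,dt,
\]
where $\beta>0$ is the solid angle of the complement of $C$. At $s=s_1$ the last integrand vanishes at the upper limit. Lemma~\ref{lem:cone} and $\Lambda=w_{s_1}(\tau)$ therefore give
\[
\Phi'(s_1)=\Bigl(\frac{(n-1)\cn\tau}{h_{s_1}(\tau)}-w_{s_1}(\tau)\Bigr)V'(s_1)+\beta\int_0^\tau\partial_sw_s\big|_{s=s_1}\sn^{n-1}t\,dt .
\]
The first term is non-positive by \eqref{eq:wlower}, and the second is negative by \eqref{eq:ws}.
\end{proof}

\section{Proof of the theorem}

Let $r$ and $r_0$ be the inradii of $K$ and $L$, and let $o$ be the centre of a largest ball in $K$. Both inradii are at most $R$, and a $1$-convex body of inradius $R$ is a ball congruent to $L_R$. Together with Lemma~\ref{lem:sections}, this shows that a lens of inradius $s$ is always congruent to $L_s$. By \eqref{eq:caps}, two lenses of equal surface area are congruent. This settles the case where $K$ is a lens.

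Assume now that $K$ is not a lens, so that $r<R$. If $r<r_0$, then Lemmas~\ref{lem:div} and~\ref{lem:sections}, with \eqref{eq:caps} and \eqref{eq:wlower}, give
\begin{equation}\label{eq:inradius}
|\partial K|\le\int_Kw_r\le\int_{L_r}w_r=|\partial L_r|<|\partial L|,
\end{equation}
contrary to the hypothesis. So $r_0\le r<R$. By Lemmas~\ref{lem:div}, \ref{lem:sections} and~\ref{lem:G} and by \eqref{eq:G0}, in that order,
\[
|\partial K|-\Lambda|K|\le\int_K(w_r-\Lambda)_+\le G(r)\le G(r_0)=|\partial L|-\Lambda|L| .
\]
Since $|\partial K|=|\partial L|$ and $\Lambda>0$, we get $|K|\ge|L|$. If $|K|=|L|$, then $r=r_0$ by Lemma~\ref{lem:G}, and $K$ is congruent to $L_{r_0}$ by Lemma~\ref{lem:sections}. This was excluded, so $|K|>|L|$. \qed

\end{document}
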